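\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,proof}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\seq}[2]{{#1}\longrightarrow{#2}}
\newcommand{\susp}[1]{\langle{#1}\rangle}
\newcommand{\rfoc}[2]{{#1}\vdash[{#2}]}
\newcommand{\lfoc}[3]{{#1};[{#2}]\vdash{#3}}
\newcommand{\ifoc}[3]{{#1};{#2}\vdash{#3}}
\newcommand{\stab}[2]{{#1};\cdot\vdash{#2}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\D}{\mathcal{D}}

\title{Focalization without cut or identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simmons proved that an unfocused derivation in propositional intuitionistic
logic yields a focused derivation of every polarization of its end sequent.
His proof rests on cut admissibility and identity expansion for the focused
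calculus. Other proofs permute inferences or build a model that normalizes
derivations.

We prove the same theorem, constructively, with none of these tools. The proof
consists of one lemma by induction on propositions and one induction on the
unfocused derivation. Each rule of the focused calculus is invoked in just one
place, and the only admissible rule assumed along the way is weakening. The
argument does not contain cut or identity in disguise: it also applies to an
extension of the logic in which both fail.
\end{abstract}

\section{Introduction}

Fix the language of propositional intuitionistic logic,
\[
P,Q ::= p \mid \bot \mid P_1\vee P_2 \mid \top \mid P_1\wedge P_2
        \mid P_1\supset P_2 ,
\]
and the sequent calculus of Figure~\ref{fig:unfoc}, a version of Kleene's
$G_3$. A context $\Psi$ is a finite multiset of propositions. The calculus has
no cut rule, and its initial sequents are atomic.

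\begin{figure}[ht]
\fbox{$\seq{\Psi}{P}$}
\[
\infer[\mathit{init}]{\seq{\Psi,p}{p}}{}
\qquad
\infer[\bot_L]{\seq{\Psi,\bot}{Q}}{}
\qquad
\infer[\top_R]{\seq{\Psi}{\top}}{}
\]
\[
\infer[\vee_{Ri}]{\seq{\Psi}{P_1\vee P_2}}{\seq{\Psi}{P_i}}
\qquad
\infer[\vee_L]{\seq{\Psi,P_1\vee P_2}{Q}}
 {\seq{\Psi,P_1\vee P_2,P_1}{Q} & \seq{\Psi,P_1\vee P_2,P_2}{Q}}
\]
\[
\infer[\wedge_R]{\seq{\Psi}{P_1\wedge P_2}}{\seq{\Psi}{P_1} & \seq{\Psi}{P_2}}
\qquad
\infer[\wedge_{Li}]{\seq{\Psi,P_1\wedge P_2}{Q}}{\seq{\Psi,P_1\wedge P_2,P_i}{Q}}
\]
\[
\infer[\supset_R]{\seq{\Psi}{P_1\supset P_2}}{\seq{\Psi,P_1}{P_2}}
\qquad
\infer[\supset_L]{\seq{\Psi,P_1\supset P_2}{Q}}
 {\seq{\Psi,P_1\supset P_2}{P_1} & \seq{\Psi,P_1\supset P_2,P_2}{Q}}
\]
\caption{The unfocused calculus ($i\in\{1,2\}$).}
\label{fig:unfoc}
\end{figure}

This calculus leaves the order of inferences largely free. For instance, the
last two steps of the following derivation could have been taken in either
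order:
\begin{equation}\label{eq:example}
\vcenter{\hbox{$
\infer[\vee_{R1}]{\seq{p,p\supset q}{q\vee r}}
{\infer[\supset_L]{\seq{p,p\supset q}{q}}
 {\infer[\mathit{init}]{\seq{p,p\supset q}{p}}{}
  &
  \infer[\mathit{init}]{\seq{p,p\supset q,q}{q}}{}}}
$}}
\end{equation}
Andreoli's discipline of \emph{focusing} \cite{andreoli} removes much of this
freedom. Read from the bottom up, a focused derivation alternates between two
phases. An \emph{inversion} phase decomposes propositions without making
choices. A \emph{focusing} phase selects one proposition and works on it
without interruption. Derivation~(\ref{eq:example}) violates the discipline when
$q$ is a positive atom, because it starts on $q\vee r$ and turns to $p\supset q$
before it has finished.

The \emph{focalization} property says that the discipline loses no derivable
sequents. We prove it in the strong form given by Simmons
\cite[Theorem~4]{simmons}, for his calculus and for every way of assigning
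polarities and inserting shifts. The theorem is his, and our contribution is the
proof. It has three main features.

\paragraph{Recording rules instead of permuting them.}
A plain induction on the unfocused derivation fails because that derivation may
apply a rule too late or too early. We strengthen the induction hypothesis with
two relations: a context \emph{offers} a hypothesis, and a sequent
\emph{accepts} a conclusion. If an inversion rule comes too late, we have already
performed it, and the relations record which of its branches we are in. If a
focusing rule comes too early, the relations record it, to be performed once the
rest of its phase is available. No focused derivation is ever rearranged.

\paragraph{Focalization without cut or identity.}
Cut and identity express that the left and right rules of a connective agree.
Simmons's proof establishes this agreement, as do proofs by semantic
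normalization. But the given derivation has no cuts and only atomic initial
sequents, so it never relies on the agreement. Accordingly, our proof compares
offering a proposition with accepting that same proposition only at atoms.

\paragraph{One step for each rule.}
The focused calculus has twenty-four rules. The two that begin a focusing phase
are used in Lemma~\ref{lem:basic}, the eleven inversion rules in
Lemma~\ref{lem:phase}, and the eleven focusing rules in Lemma~\ref{lem:main}.
Each is used in one place, and we write out every case.

\subsection{Outline}

Section~\ref{sec:logic} recalls the focused calculus and proves the easy
direction of its correctness, de-focalization. Section~\ref{sec:offer} defines
the two relations and treats inversion phases. Section~\ref{sec:focalization}
proves focalization, extends it to all inversion sequents, and shows that the
proof survives the failure of cut and identity. Section~\ref{sec:conclusion}
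discusses earlier proofs and the ideas we take from them. The proof itself
occupies Sections~\ref{sec:offer}, \ref{sec:interp} and~\ref{sec:proof}, and it
uses no result from the literature.

\section{Polarized logic}\label{sec:logic}

The definitions in this section are those of Simmons \cite{simmons}, whose
calculus is a variant of Liang and Miller's LJF \cite{liangmiller}. Every atom
has one fixed polarity. Positive and negative propositions are linked by the
\emph{shifts} $\dn$ and $\up$:
\begin{align*}
A^+,B^+ &::= p^+ \mid \dn A^- \mid \bot \mid A^+\vee B^+ \mid \top^+
             \mid A^+\wedge^+ B^+\\
A^-,B^- &::= p^- \mid \up A^+ \mid A^+\supset B^- \mid \top^-
             \mid A^-\wedge^- B^-
\end{align*}
We use $X$ and $Y$ for propositions of either polarity, and $\Theta$ for finite
multisets of them.

\subsection{Sequent calculus}

Sequents are built from the following components, where $\susp{X}$ is called a
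\emph{suspended} proposition:
\begin{align*}
&\text{Hypothetical contexts (multisets)} &
 \Gamma,\Delta &::= \cdot \mid \Gamma,A^- \mid \Gamma,\susp{A^+}\\
&\text{Inversion contexts (sequences)} &
 \Omega &::= \cdot \mid A^+,\Omega\\
&\text{Succedents} &
 U,V &::= A^+ \mid A^- \mid \susp{A^-}
\end{align*}
The succedents $A^+$ and $\susp{A^-}$ are \emph{stable}. There are right focus
sequents $\rfoc{\Gamma}{A^+}$, inversion sequents $\ifoc{\Gamma}{\Omega}{U}$, and
left focus sequents $\lfoc{\Gamma}{A^-}{U}$, in which $U$ must be stable. An
inversion sequent $\stab{\Gamma}{U}$ with $U$ stable is a \emph{stable sequent}.
Figure~\ref{fig:foc} gives the rules. When we assert a sequent, we mean that it
is derivable.

\begin{figure}[t]
\fbox{Beginning a focusing phase}
\[
\infer[\mathit{foc}_R]{\stab{\Gamma}{A^+}}{\rfoc{\Gamma}{A^+}}
\qquad
\infer[\mathit{foc}_L]{\stab{\Gamma,A^-}{U}}
 {U\text{ stable} & \lfoc{\Gamma,A^-}{A^-}{U}}
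\]
\fbox{Inversion rules}
\[
\infer[\eta^+]{\ifoc{\Gamma}{p^+,\Omega}{U}}{\ifoc{\Gamma,\susp{p^+}}{\Omega}{U}}
\qquad
\infer[\dn_L]{\ifoc{\Gamma}{\dn A^-,\Omega}{U}}{\ifoc{\Gamma,A^-}{\Omega}{U}}
\qquad
\infer[\bot_L]{\ifoc{\Gamma}{\bot,\Omega}{U}}{}
\qquad
\infer[\top^+_L]{\ifoc{\Gamma}{\top^+,\Omega}{U}}{\ifoc{\Gamma}{\Omega}{U}}
\]
\[
\infer[\vee_L]{\ifoc{\Gamma}{A^+\vee B^+,\Omega}{U}}
 {\ifoc{\Gamma}{A^+,\Omega}{U} & \ifoc{\Gamma}{B^+,\Omega}{U}}
\qquad
\infer[\wedge^+_L]{\ifoc{\Gamma}{A^+\wedge^+B^+,\Omega}{U}}
 {\ifoc{\Gamma}{A^+,B^+,\Omega}{U}}
\]
\[
\infer[\eta^-]{\stab{\Gamma}{p^-}}{\stab{\Gamma}{\susp{p^-}}}
\qquad
\infer[\up_R]{\stab{\Gamma}{\up A^+}}{\stab{\Gamma}{A^+}}
\qquad
\infer[\top^-_R]{\stab{\Gamma}{\top^-}}{}
\]
\[
\infer[\supset_R]{\stab{\Gamma}{A^+\supset B^-}}{\ifoc{\Gamma}{A^+}{B^-}}
\qquad
\infer[\wedge^-_R]{\stab{\Gamma}{A^-\wedge^-B^-}}
 {\stab{\Gamma}{A^-} & \stab{\Gamma}{B^-}}
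\]
\fbox{Focusing rules}
\[
\infer[\mathit{id}^+]{\rfoc{\Gamma,\susp{A^+}}{A^+}}{}
\qquad
\infer[\dn_R]{\rfoc{\Gamma}{\dn A^-}}{\stab{\Gamma}{A^-}}
\qquad
\infer[\top^+_R]{\rfoc{\Gamma}{\top^+}}{}
\]
\[
\infer[\vee_{Ri}]{\rfoc{\Gamma}{A_1^+\vee A_2^+}}{\rfoc{\Gamma}{A_i^+}}
\qquad
\infer[\wedge^+_R]{\rfoc{\Gamma}{A^+\wedge^+B^+}}
 {\rfoc{\Gamma}{A^+} & \rfoc{\Gamma}{B^+}}
\]
\[
\infer[\mathit{id}^-]{\lfoc{\Gamma}{A^-}{\susp{A^-}}}{}
\qquad
\infer[\up_L]{\lfoc{\Gamma}{\up A^+}{U}}{\ifoc{\Gamma}{A^+}{U}}
\]
\[
\infer[\supset_L]{\lfoc{\Gamma}{A^+\supset B^-}{U}}
 {\rfoc{\Gamma}{A^+} & \lfoc{\Gamma}{B^-}{U}}
\qquad
\infer[\wedge^-_{Li}]{\lfoc{\Gamma}{A_1^-\wedge^-A_2^-}{U}}
 {\lfoc{\Gamma}{A_i^-}{U}}
\]
\caption{The focused calculus ($i\in\{1,2\}$).}
\label{fig:foc}
\end{figure}

We write $\Delta\supseteq\Gamma$ for multiset inclusion. An instance of a rule
remains an instance when the same hypotheses are added to all of its sequents.
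So we have \emph{weakening}: a derivable sequent remains derivable when $\Gamma$
is replaced by any $\Delta\supseteq\Gamma$.

\subsection{Erasure and focalization}

The \emph{erasure} $X^\bullet$ is the unpolarized proposition obtained by
deleting all shifts from $X$ and forgetting the signs on $\top$ and $\wedge$.
Atoms erase to themselves. Erasure applies to $\Theta$ and $\Omega$ member by
member.

A context or succedent is \emph{suspension-normal} if all of its suspended
propositions are atoms. For such $\Gamma$ and $U$, let $|\Gamma|$ and $|U|$ be
the results of dropping the suspension brackets, and put
$\Gamma^\circledast=|\Gamma|^\bullet$ and $U^\circledast=|U|^\bullet$.
Focalization is the statement that
$\seq{\Gamma^\circledast}{U^\circledast}$ implies $\stab{\Gamma}{U}$ when $U$ is
stable.

\subsection{De-focalization}

The converse is routine. We include it so as to have the full equivalence; the
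proof of focalization does not use it.

\begin{theorem}[De-focalization]\label{thm:defoc}
If $\Gamma$ and $U$ are suspension-normal and $\ifoc{\Gamma}{\Omega}{U}$, then
$\seq{\Gamma^\circledast,\Omega^\bullet}{U^\circledast}$.
\end{theorem}

\begin{proof}
Unfocused rules test the context only for membership and remove nothing from it.
By induction on derivations, $\seq{\Psi}{P}$ therefore implies $\seq{\Psi'}{P}$
whenever every member of $\Psi$ occurs in $\Psi'$. This gives unfocused weakening
and contraction.

Now erase every sequent of the focused derivation, treating a proposition in
focus as an ordinary hypothesis or conclusion. Suspension-normality passes from
conclusions to premises, so $\mathit{id}^\pm$ become $\mathit{init}$. In
$\eta^\pm$, $\mathit{foc}_R$ and the four shift rules, premise and conclusion have
the same erasure. The rule $\mathit{foc}_L$ becomes contraction, and $\top^+_L$
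becomes weakening. The rule $\wedge^+_L$ becomes weakening followed by
$\wedge_{L2}$ and $\wedge_{L1}$. Every other rule becomes its unfocused namesake,
after the premises of a left rule are weakened with its principal proposition.
\end{proof}

\section{Offering and accepting}\label{sec:offer}

We define when a context $\Gamma$ \emph{offers} a proposition, and when a pair
$(\Gamma,U)$ \emph{accepts} one. In such a pair, $U$ is always stable.

On the side where a proposition is decomposed under focus, the definition says
that a derivation with that focus is enough to derive a stable sequent:
\begin{align*}
\Gamma\text{ offers }A^- &\iff
 \lfoc{\Delta}{A^-}{V}\text{ implies }\stab{\Delta}{V},
 \text{ for all $\Delta\supseteq\Gamma$ and stable $V$;}\\
(\Gamma,U)\text{ accepts }A^+ &\iff
 \rfoc{\Delta}{A^+}\text{ implies }\stab{\Delta}{U},
 \text{ for all $\Delta\supseteq\Gamma$.}
\end{align*}
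These two clauses are not recursive. On the side where a proposition is
decomposed by inversion, the definition follows one branch of the inversion:
\[
\begin{array}{l|l}
A^+ & \Gamma\text{ offers }A^+\text{ iff}\\ \hline
p^+ & \susp{p^+}\in\Gamma\\
\dn B^- & \Gamma\text{ offers }B^-\\
\bot & \text{never}\\
\top^+ & \text{always}\\
A_1^+\vee A_2^+ & \Gamma\text{ offers }A_1^+\text{ or }A_2^+\\
A_1^+\wedge^+A_2^+ & \Gamma\text{ offers }A_1^+\text{ and }A_2^+
\end{array}
\qquad
\begin{array}{l|l}
A^- & (\Gamma,U)\text{ accepts }A^-\text{ iff}\\ \hline
p^- & U=\susp{p^-}\\
\up B^+ & (\Gamma,U)\text{ accepts }B^+\\
\top^- & \text{never}\\
A_1^-\wedge^-A_2^- & (\Gamma,U)\text{ accepts }A_1^-\text{ or }A_2^-\\
A_1^+\supset A_2^- & \Gamma\text{ offers }A_1^+\text{ and}\\
 & (\Gamma,U)\text{ accepts }A_2^-
\end{array}
\]
We say that $\Gamma$ offers $\Theta$ if it offers every member of $\Theta$.

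Every clause is preserved when the context grows. Thus, if
$\Delta\supseteq\Gamma$, then $\Delta$ offers whatever $\Gamma$ offers, and
$(\Delta,U)$ accepts whatever $(\Gamma,U)$ accepts. We use this
\emph{persistence} without further comment.

\begin{lemma}\label{lem:basic}
A context $\Gamma$ offers every $A^-\in\Gamma$, and $(\Gamma,A^+)$ accepts $A^+$.
\end{lemma}

\begin{proof}
These are the rules $\mathit{foc}_L$ and $\mathit{foc}_R$.
\end{proof}

The next lemma runs an inversion phase and describes the sequents left open.

\begin{lemma}[Inversion phases]\label{lem:phase}\leavevmode
\begin{enumerate}
\item If $\ifoc{\Delta}{\Omega}{U}$ for every $\Delta\supseteq\Gamma$ that offers
$A^+$, then $\ifoc{\Gamma}{A^+,\Omega}{U}$. Here $U$ need not be stable.
\item If $\stab{\Delta}{V}$ for every pair $(\Delta,V)$ with
$\Delta\supseteq\Gamma$ that accepts $A^-$, then $\stab{\Gamma}{A^-}$.
\end{enumerate}
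\end{lemma}

\begin{proof}
Part 1 is by induction on $A^+$, for all $\Gamma$, $\Omega$ and $U$.
\begin{description}
\item[Case $p^+$.] The context $\Gamma,\susp{p^+}$ offers $p^+$, so
$\ifoc{\Gamma,\susp{p^+}}{\Omega}{U}$. Apply $\eta^+$.
\item[Case $\dn B^-$.] The context $\Gamma,B^-$ offers $\dn B^-$ by
Lemma~\ref{lem:basic}, so $\ifoc{\Gamma,B^-}{\Omega}{U}$. Apply $\dn_L$.
\item[Case $\bot$.] Apply $\bot_L$.
\item[Case $\top^+$.] The context $\Gamma$ offers $\top^+$, so
$\ifoc{\Gamma}{\Omega}{U}$. Apply $\top^+_L$.
\item[Case $A_1^+\vee A_2^+$.] A context that offers $A_i^+$ offers $A^+$, so the
i.h.\ gives $\ifoc{\Gamma}{A_i^+,\Omega}{U}$ for $i=1,2$. Apply $\vee_L$.
\item[Case $A_1^+\wedge^+A_2^+$.] Let $\Delta\supseteq\Gamma$ offer $A_1^+$. Any
extension of $\Delta$ that offers $A_2^+$ offers $A^+$, so the i.h.\ on $A_2^+$
gives $\ifoc{\Delta}{A_2^+,\Omega}{U}$. As $\Delta$ was arbitrary, the i.h.\ on
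$A_1^+$ gives $\ifoc{\Gamma}{A_1^+,A_2^+,\Omega}{U}$. Apply $\wedge^+_L$.
\end{description}
Part 2 is by induction on $A^-$, for all $\Gamma$.
\begin{description}
\item[Case $p^-$.] The pair $(\Gamma,\susp{p^-})$ accepts $p^-$, so
$\stab{\Gamma}{\susp{p^-}}$. Apply $\eta^-$.
\item[Case $\up B^+$.] The pair $(\Gamma,B^+)$ accepts $\up B^+$ by
Lemma~\ref{lem:basic}, so $\stab{\Gamma}{B^+}$. Apply $\up_R$.
\item[Case $\top^-$.] Apply $\top^-_R$.
\item[Case $A_1^-\wedge^-A_2^-$.] A pair that accepts $A_i^-$ accepts $A^-$, so
the i.h.\ gives $\stab{\Gamma}{A_i^-}$ for $i=1,2$. Apply $\wedge^-_R$.
\item[Case $A_1^+\supset A_2^-$.] Let $\Delta\supseteq\Gamma$ offer $A_1^+$. Any
$(\Delta',V)$ with $\Delta'\supseteq\Delta$ that accepts $A_2^-$ accepts $A^-$, so
the i.h.\ gives $\stab{\Delta}{A_2^-}$. As $\Delta$ was arbitrary, part 1 gives
$\ifoc{\Gamma}{A_1^+}{A_2^-}$. Apply $\supset_R$.\qedhere
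\end{description}
\end{proof}

\section{Focalization}\label{sec:focalization}

We now perform the induction on unfocused derivations. The stable sequent to be
derived is no longer required to erase to the unfocused one. It only has to offer
the hypotheses and accept the conclusion.

\subsection{Interpreting unfocused derivations}\label{sec:interp}

\begin{lemma}[Interpretation]\label{lem:main}
If $\seq{\Theta^\bullet}{Y^\bullet}$, and $\Gamma$ offers $\Theta$, and
$(\Gamma,U)$ accepts $Y$, then $\stab{\Gamma}{U}$.
\end{lemma}

\begin{proof}
We use induction on the derivation $\D$ of $\seq{\Theta^\bullet}{Y^\bullet}$, with
a side induction on the number of shifts in $\Theta$ and $Y$. The pair
$(\Gamma,U)$ is universally quantified throughout.

\medskip\noindent\emph{Shifts.}
Suppose that $Y$ or a member of $\Theta$ begins with a shift. Deleting that shift
leaves the erasure unchanged, so the side i.h.\ applies to $\D$ and the resulting
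propositions.
\begin{description}
\item[Case $\dn A^-\in\Theta$ or $Y=\up A^+$.] By definition, $\Gamma$ offers $A^-$
or $(\Gamma,U)$ accepts $A^+$, respectively. Use the side i.h.
\item[Case $\up A^+\in\Theta$.] The side i.h.\ gives $\stab{\Delta}{U}$ for every
$\Delta\supseteq\Gamma$ that offers $A^+$. Hence $\ifoc{\Gamma}{A^+}{U}$ by
Lemma~\ref{lem:phase}(1), and $\lfoc{\Gamma}{\up A^+}{U}$ by $\up_L$. Since
$\Gamma$ offers $\up A^+$, we get $\stab{\Gamma}{U}$.
\item[Case $Y=\dn A^-$.] The side i.h.\ gives $\stab{\Delta}{V}$ for every
$(\Delta,V)$ with $\Delta\supseteq\Gamma$ that accepts $A^-$. Hence
$\stab{\Gamma}{A^-}$ by Lemma~\ref{lem:phase}(2), and $\rfoc{\Gamma}{\dn A^-}$ by
$\dn_R$. Since $(\Gamma,U)$ accepts $\dn A^-$, we get $\stab{\Gamma}{U}$.
\end{description}

Otherwise, $Y$ and each member of $\Theta$ has the same outermost connective as
its erasure, up to sign. We consider the last rule of $\D$, together with the
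polarized proposition that erases to its principal proposition. The premises are
then erasures too, of the corresponding polarized subformulas, so the main i.h.\
applies to them. We call their derivations $\D_1$ and $\D_2$.

\medskip\noindent\emph{Initial sequents.}
Here $Y$ is an atom and, since atoms have fixed polarities, $Y\in\Theta$.
\begin{description}
\item[Case $Y=p^+$.] Offering gives $\susp{p^+}\in\Gamma$, so $\rfoc{\Gamma}{p^+}$
by $\mathit{id}^+$. Acceptance gives $\stab{\Gamma}{U}$.
\item[Case $Y=p^-$.] Acceptance gives $U=\susp{p^-}$, so $\lfoc{\Gamma}{p^-}{U}$ by
$\mathit{id}^-$. Offering gives $\stab{\Gamma}{U}$.
\end{description}

\noindent\emph{Rules of an inversion phase.}
In these cases we only read off the definitions.
\begin{description}
\item[Case $\bot_L$, or $\top_R$ with $Y=\top^-$.] Impossible, since $\bot$ is never
offered and $\top^-$ is never accepted.
\item[Case $\vee_L$ on $A_1^+\vee A_2^+$.] The context $\Gamma$ offers some $A_i^+$.
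Use the i.h.\ on $\D_i$.
\item[Case $\wedge_{Li}$ on $A_1^+\wedge^+A_2^+$.] The context $\Gamma$ offers
$A_i^+$. Use the i.h.\ on the premise.
\item[Case $\wedge_R$ on $A_1^-\wedge^-A_2^-$.] The pair $(\Gamma,U)$ accepts some
$A_i^-$. Use the i.h.\ on $\D_i$.
\item[Case $\supset_R$ on $A^+\supset B^-$.] The context $\Gamma$ offers $A^+$, and
$(\Gamma,U)$ accepts $B^-$. Use the i.h.\ on the premise.
\end{description}

\noindent\emph{Rules of a focusing phase.}
\begin{description}
\item[Case $\top_R$ with $Y=\top^+$.] We have $\rfoc{\Gamma}{\top^+}$ by $\top^+_R$,
and acceptance gives $\stab{\Gamma}{U}$.

\item[Case $\vee_{Ri}$ on $Y=A_1^+\vee A_2^+$.] If $\Delta\supseteq\Gamma$ and
$\rfoc{\Delta}{A_i^+}$, then $\rfoc{\Delta}{Y}$ by $\vee_{Ri}$, and so
$\stab{\Delta}{U}$. Thus $(\Gamma,U)$ accepts $A_i^+$. Use the i.h.\ on the premise.

\item[Case $\wedge_{Li}$ on $X=A_1^-\wedge^-A_2^-$.] If $\Delta\supseteq\Gamma$ and
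$\lfoc{\Delta}{A_i^-}{V}$, then $\lfoc{\Delta}{X}{V}$ by $\wedge^-_{Li}$, and so
$\stab{\Delta}{V}$. Thus $\Gamma$ offers $A_i^-$. Use the i.h.\ on the premise.

\item[Case $\wedge_R$ on $Y=A^+\wedge^+B^+$.] By the i.h.\ on $\D_1$, it suffices to
show that $(\Gamma,U)$ accepts $A^+$. So let $\Delta\supseteq\Gamma$ and
$\rfoc{\Delta}{A^+}$; we need $\stab{\Delta}{U}$.

By the i.h.\ on $\D_2$ at $(\Delta,U)$, it suffices to show that $(\Delta,U)$ accepts
$B^+$. So let $\Delta'\supseteq\Delta$ and $\rfoc{\Delta'}{B^+}$. Weakening and
$\wedge^+_R$ give $\rfoc{\Delta'}{Y}$. Since $(\Gamma,U)$ accepts $Y$, we get
$\stab{\Delta'}{U}$, as required.

\item[Case $\supset_L$ on $X=A^+\supset B^-$.] By the i.h.\ on $\D_1$, it suffices to
show that $(\Gamma,U)$ accepts $A^+$. So let $\Delta\supseteq\Gamma$ and
$\rfoc{\Delta}{A^+}$; we need $\stab{\Delta}{U}$.

By the i.h.\ on $\D_2$ at $(\Delta,U)$, it suffices to show that $\Delta$ offers
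$B^-$. So let $\Delta'\supseteq\Delta$ and $\lfoc{\Delta'}{B^-}{V}$. Weakening and
$\supset_L$ give $\lfoc{\Delta'}{X}{V}$. Since $\Gamma$ offers $X$, we get
$\stab{\Delta'}{V}$, as required.\qedhere
\end{description}
\end{proof}

\subsection{Proof of focalization}\label{sec:proof}

\begin{theorem}[Focalization]\label{thm:foc}
Let $\Gamma$ and $U$ be suspension-normal, with $U$ stable. If
$\seq{\Gamma^\circledast}{U^\circledast}$, then $\stab{\Gamma}{U}$.
\end{theorem}

\begin{proof}
The context $\Gamma$ offers $|\Gamma|$, and $(\Gamma,U)$ accepts $|U|$. This holds
by definition for suspended atoms and by Lemma~\ref{lem:basic} for everything else.
Apply Lemma~\ref{lem:main} with $\Theta=|\Gamma|$ and $Y=|U|$.
\end{proof}

The proof is constructive, so it describes a translation of derivations. To see it
at work, take derivation~(\ref{eq:example}) with positive atoms,
$\Gamma=\susp{p},\,p\supset\up q$ and $U=q\vee r$. The case for $\vee_{R1}$ emits
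nothing and records that $(\Gamma,U)$ accepts $q$. The first premise of $\supset_L$
supplies $\rfoc{\Gamma}{p}$, after which $\Gamma$ offers $\up q$. Removing this shift
leads to the context $\Gamma,\susp{q}$, where the second premise supplies a focused
derivation of $q$. Only now is the recorded $\vee_{R1}$ applied:
\[
\infer[\mathit{foc}_L]{\stab{\Gamma}{q\vee r}}
{\infer[\supset_L]{\lfoc{\Gamma}{p\supset\up q}{q\vee r}}
 {\infer[\mathit{id}^+]{\rfoc{\Gamma}{p}}{}
  &
  \infer[\up_L]{\lfoc{\Gamma}{\up q}{q\vee r}}
  {\infer[\eta^+]{\ifoc{\Gamma}{q}{q\vee r}}
   {\infer[\mathit{foc}_R]{\stab{\Gamma,\susp{q}}{q\vee r}}
    {\infer[\vee_{R1}]{\rfoc{\Gamma,\susp{q}}{q\vee r}}
     {\infer[\mathit{id}^+]{\rfoc{\Gamma,\susp{q}}{q}}{}}}}}}}
\]

\subsection{Corollaries of focalization}

The same lemmas remove the restriction to stable sequents.

\begin{corollary}\label{cor:all}
For suspension-normal $\Gamma$ and $U$ and for any $\Omega$, we have
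$\ifoc{\Gamma}{\Omega}{U}$ if and only if
$\seq{\Gamma^\circledast,\Omega^\bullet}{U^\circledast}$.
\end{corollary}

\begin{proof}
The forward direction is Theorem~\ref{thm:defoc}. For the converse, apply
Lemma~\ref{lem:phase}(1) once for each member of $\Omega$. It then suffices to derive
$\stab{\Delta}{U}$ for each $\Delta\supseteq\Gamma$ that offers all members of
$\Omega$. Such a $\Delta$ offers $\Theta=|\Gamma|,\Omega$. If $U$ is stable, then
$(\Delta,U)$ accepts $|U|$ and Lemma~\ref{lem:main} applies. If $U=A^-$, then
Lemma~\ref{lem:main} supplies the hypothesis of Lemma~\ref{lem:phase}(2) at $\Delta$.
\end{proof}

Through this equivalence, the usual cut and identity theorems for the unfocused
calculus pass to suspension-normal inversion sequents. Simmons transfers them in the
other direction.

\subsection{A logic without cut or identity}\label{sec:tonk}

One may suspect that Lemmas~\ref{lem:phase} and~\ref{lem:main} are identity expansion
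and cut admissibility under other names. To see that they are not, add Prior's
connective \emph{tonk} \cite{prior}, written $*$. We make it positive, put
$(A^+*B^+)^\bullet=(A^+)^\bullet*(B^+)^\bullet$, and extend the two calculi with the
rules
\[
\infer{\seq{\Psi}{P_1*P_2}}{\seq{\Psi}{P_1}}
\qquad
\infer{\seq{\Psi,P_1*P_2}{Q}}{\seq{\Psi,P_1*P_2,P_2}{Q}}
\qquad
\infer{\rfoc{\Gamma}{A^+*B^+}}{\rfoc{\Gamma}{A^+}}
\qquad
\infer{\ifoc{\Gamma}{A^+*B^+,\Omega}{U}}{\ifoc{\Gamma}{B^+,\Omega}{U}}
\]

\begin{proposition}
Lemmas~\ref{lem:basic}--\ref{lem:main} and Theorem~\ref{thm:foc} hold for the
extended calculi. Cut and identity both fail in the extended focused calculus.
\end{proposition}

\begin{proof}
Let $\Gamma$ offer $A^+*B^+$ iff it offers $B^+$. The new case of
Lemma~\ref{lem:phase}(1) follows from the i.h.\ on $B^+$ and the new left rule. In
Lemma~\ref{lem:main}, treat the new right rule as $\vee_{R1}$, and the new left rule
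as $\wedge_{L2}$ on a positive conjunction. Nothing else changes.

Now let $p$ and $q$ be distinct positive atoms. Both $\rfoc{\susp{p}}{p*q}$ and
$\ifoc{\susp{p}}{p*q}{q}$ are derivable, but $\stab{\susp{p}}{q}$ is not, so cut
fails. A derivation of $\ifoc{\cdot}{p*q}{p*q}$ would have to pass through the
underivable sequent $\rfoc{\susp{q}}{p}$, so identity fails.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Focalization for polarized intuitionistic logic follows from an induction on the
unfocused derivation, once the stable sequent is only asked to offer the hypotheses
and accept the conclusion. Apart from weakening, the argument treats focused
derivations as opaque and only places rules beneath them. It is economical because
it proves no more than is asked: in particular, it gives no independent proof of cut
elimination. We have not mechanized it.

\subsection{Comparison to existing focalization proofs}

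The oldest method transforms derivations by inverting and permuting rules. Andreoli
\cite{andreoli} proceeds this way, and Miller and Saurin \cite{millersaurin} organize
the permutations by means of focalization graphs. The method remains in use: Das and
Pshenitsyn \cite{das} argue by rule commutations, and Tokuo \cite{tokuo} uses
height-preserving invertibility. Such proofs must account for the way one rule moves
past another. No case of our proof concerns the interaction of two connectives.

A second method first develops the metatheory of a focused calculus. It appears in
the work of Laurent \cite{laurent} and Chaudhuri \cite{chaudhuri}, and Simmons
\cite{simmons} made it structural and linear in the number of connectives. His proof
of Theorem~\ref{thm:foc} uses two focal substitution principles, a four-part cut
admissibility theorem, a two-part identity expansion theorem, twenty admissible rules
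and two shift removal lemmas, followed by an induction on the unfocused derivation.
Our Lemma~\ref{lem:main} takes the place of that last induction and of shift removal.
Everything else is replaced by the definition in Section~\ref{sec:offer} and by
Lemmas~\ref{lem:basic} and~\ref{lem:phase}. Liang and Miller \cite{liangmiller} take
yet another route, which relies on focalization for linear logic.

The work closest to ours is semantic. Bastenhof \cite{bastenhof}, following Okada
\cite{okada}, obtains focalization for non-associative calculi from a syntactic phase
model. Abel and Sattler \cite{abelsattler} give normalization by evaluation for
polarized lambda calculus, and Ilik \cite{ilik} gives continuation-passing models of
intuitionistic logic. We borrow from this tradition the quantification over larger
contexts and the use of continuations that return normal derivations, and
Lemma~\ref{lem:main} plays the role of an evaluator.

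The difference lies in what is interpreted. Normalization by evaluation gives each
proposition one meaning, which serves on both sides of a sequent and makes
implication a function space. It then needs two mutually recursive maps, reflection
and reification, between meanings and derivations. In the presence of disjunction it
also needs to push case distinctions into the meanings of negative propositions. We
give each proposition two unrelated meanings, one for each side, and one of the two
is defined outright in terms of derivability. Of the type-directed machinery, only
the decomposition in Lemma~\ref{lem:phase} remains. The semantic proofs get cut
elimination in return for their extra work. For the same reason they cannot cover the
logic of Section~\ref{sec:tonk}, and neither can the proofs that go through cut.

Three other ingredients have earlier sources. The recursive clauses for offering and
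accepting describe what Zeilberger \cite{zeilberger} calls patterns for values and
continuations, and the statement of focalization by erasure also goes back to that
paper. Storing left rules in a hypothesis until it is used is the idea behind
Prawitz's translation of cut-free derivations into normal deductions \cite{prawitz}.
Keeping pending rules in a meta-level function is the technique of Danvy and
Filinski's one-pass continuation-passing translation \cite{danvyfilinski}. What we
have not found elsewhere is their combination into the invariant of
Lemma~\ref{lem:main}.

\end{document}
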